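# A Direct Proof of the Exact Price of Anarchy for Submodular, Covering, and Supermodular Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The price of anarchy measures how well a choice of local utility functions serves a system-level objective. For submodular resource allocation problems, Paccagnan and Marden expressed it in closed form by dualizing a linear program and pruning its constraints. We prove their formula directly from the definition of equilibrium, using two one-line exchange steps and one explicit game. The argument needs neither linear programming nor concavity of the welfare. Their formulas for covering and supermodular problems follow in a few more lines.

## I. Introduction

In the game theoretic approach to distributed control, a designer gives each agent a local utility function and lets the agents settle at an equilibrium. The design is judged by its price of anarchy (PoA), the fraction of the optimal welfare that every equilibrium is guaranteed to attain.

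For welfare functions that are additive over resources, Paccagnan, Chandan and Marden [1] showed that the PoA is determined by a linear program. Paccagnan and Marden [2] then solved this program for three classes of problems. Their main result [2, Thm. 2] treats submodular welfare and expresses the PoA through a maximum over pairs of integers. Its proof runs through both papers. Here we give a short proof that uses no result of either.

**Contributions.**

1. For submodular problems, we prove [2, Thm. 2] in full, tightness included, and show that its concavity hypothesis can be dropped (Theorem 1). The formulas for the equal share and marginal contribution mechanisms follow (Corollary 1).
2. For covering problems, the same method proves [2, Thm. 3] (Theorem 2).
3. For supermodular problems, a variant proves [2, Thm. 4] (Theorem 3).

**Organization.** Section II sets up the model and states the only lemma. Sections III, IV and V treat the three classes, and Section III-A compares our proof with earlier ones. The proofs are in the Appendix, whose first two items make up the entire proof of the main theorem.

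**Notation.** We write $[n]=\{1,\dots,n\}$, $\mathbb Z_n$ for the integers modulo $n$, and $i+S=\{i+s: s\in S\}$ for a translate of $S\subseteq\mathbb Z_n$.

## II. Problem formulation and performance metrics

### A. Problem formulation

We use the model of [2]. Fix $n\in\mathbb N$ and a *welfare basis* $w:[n]\to\mathbb R_{>0}$. An instance has agents $1,\dots,k$ with $k\le n$, and a finite set $\mathcal R$ of resources with values $v_r\ge0$. Agent $i$ picks a set $a_i$ from a collection $\mathcal A_i\subseteq2^{\mathcal R}$. Let $|a|_r$ be the number of agents using $r$ in the allocation $a=(a_1,\dots,a_k)$. With $w(0)=0$, the welfare is

$$W(a)=\sum_{r\in\mathcal R}v_r\,w(|a|_r).$$

### B. The game and its price of anarchy

A *mechanism* $f:[n]\to\mathbb R$ defines the utilities

$$U_i(a)=\sum_{r\in a_i}v_r\,f(|a|_r).$$

Write $(b_i,a_{-i})$ for the allocation $a$ with $a_i$ replaced by $b_i$. We call $a$ an *equilibrium* if $U_i(a)\ge U_i(b_i,a_{-i})$ for all $i$ and all $b_i\in\mathcal A_i$. Every instance is a congestion game, and so has an equilibrium [3]. The price of anarchy is

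$$\mathrm{PoA}(f,w,n)=\inf\frac{W(a)}{\max_bW(b)},$$

where the infimum ranges over all instances with $\max_bW(b)>0$ and all their equilibria $a$. To avoid boundary cases in formulas, we set $f(0)=f(n+1)=w(n+1)=0$.

**Assumption 1.** $w(1)=f(1)=1$.

When $f(1)>0$ this is only a normalization, since positive rescalings of $w$ and $f$ leave the PoA unchanged.

### C. Reduction to a single resource

For $S,T\subseteq[n]$, let

$$\Delta(S,T)=|S\setminus T|\,f(|S|)-|T\setminus S|\,f(|S|+1).\tag{1}$$

This quantity can be read in two ways. If $S$ and $T$ are the users of one unit resource in two allocations, it is the sum of the losses on that resource as each agent, alone, switches from the first allocation to the second. If $S$ and $T$ are two choices of one agent among unit resources that all have $|S|$ users, it is that agent's loss from switching. The first reading gives a performance guarantee, and the second gives a game attaining it.

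**Lemma 1.** *Let Assumption 1 hold and let $\mu>0$. Suppose that*

$$w(|T|)+\Delta(S,T)\le\mu\,w(|S|)\qquad\text{for all }S,T\subseteq[n],\tag{2}$$

*and that equality holds for some pair with $S\ne\emptyset$ and $\Delta(S,T)\ge0$. Then $\mathrm{PoA}(f,w,n)=1/\mu$.*

**Remark 1.** Both techniques behind Lemma 1 are known. Summing the equilibrium conditions and bounding the sum resource by resource is Roughgarden's smoothness argument [4]. We use the form employed by Gairing [5] and formalized as generalized smoothness by Chandan, Paccagnan and Marden [6]. Inequality (2) is the dual constraint of [1] with its multiplier set to one, the value found to be optimal in [2]. Worst-case games built from cycles of resources appear in [1], [4], [6]. Ours is the special case of the two-cycle construction in which the second cycle consists of private resources.

### D. Equal share and marginal contribution mechanisms

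These two standard mechanisms are defined for $j\in[n]$ by

$$f^{\rm es}(j)=\frac{w(j)}{j},\qquad f^{\rm mc}(j)=w(j)-w(j-1).$$

## III. The case of submodular welfare functions

The welfare is monotone and submodular when $w$ is non-decreasing and concave on $\{0,\dots,n\}$. This is the setting of [2, Thm. 2], which the following statement contains.

**Theorem 1 (PoA for submodular welfare).** *Let $w$ be a welfare basis and $f$ a mechanism.*

*i) If $f(1)\le0$, then $\mathrm{PoA}(f,w,n)=0$.*

*ii) Let Assumption 1 hold, let $f$ be non-increasing, and let $f(j)\ge\max\{f^{\rm mc}(j),0\}$ for all $j\in[n]$. Then $\mathrm{PoA}(f,w,n)=1/W^\star$, where*

$$W^\star=\max_{1\le l\le j\le n}\frac{w(l)+\min(j,n-l)\,f(j)-\min(l,n-j)\,f(j+1)}{w(j)}.\tag{3}$$

For non-decreasing $w$ we have $f^{\rm mc}\ge0$, so the last hypothesis is exactly the condition $f\ge f^{\rm mc}$ of [2]. Concavity is not required. For example, the theorem applies to $w=(1,1,\frac32)$ with $f=(1,\frac12,\frac12)$.

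Specializing $f$ recovers [2, Cor. 1].

**Corollary 1 (Exact PoA for $f^{\rm es}$ and $f^{\rm mc}$).** *Let $w$ be non-decreasing and concave on $\{0,\dots,n\}$, with $w(1)=1$. Then*

$$\frac1{\mathrm{PoA}(f^{\rm es},w,n)}=\max_{1\le l\le j\le n}\left\{\frac{w(l)}{w(j)}+\frac{\min(j,n-l)}{j}-\frac{\min(l,n-j)\,w(j+1)}{(j+1)\,w(j)}\right\},$$

$$\frac1{\mathrm{PoA}(f^{\rm mc},w,n)}=1+\max_{j\in[n]}\ \min(j,n-j)\,\frac{2w(j)-w(j-1)-w(j+1)}{w(j)}.$$

**Remark 2.** The guarantee for $f^{\rm es}$ goes back to Marden and Roughgarden [7, Thm. 6]. Its tightness was established in [2].

### A. Comparison with existing proofs

The original derivation of (3) has six stages, the first three in [1] and the others in [2]:

1. Relax the infimum over games to a linear program in $\mathcal O(n^3)$ variables, and show that the relaxation is exact.
2. Pass to the dual program and discard its interior constraints.
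3. For non-increasing $f$, reduce the constraints to two families indexed by $(j,l)$, one for $j+l\le n$ and one for $j+l>n$.
4. Eliminate the constraints with $l>j$, in three cases that each invoke concavity.
5. Determine the optimal dual multiplier.
6. Eliminate the constraints with $l=0$, in two cases.

The closest alternative is [6]. It replaces the first two stages by generalized smoothness and a worst-case game with at most $2n$ resources, extracted from optimal smoothness parameters. Its outcome is again the linear program, so stages 3–6 are still needed to reach (3). We know of no earlier proof of (3) for general $f$ and $w$ that avoids the program.

Our proof rests on two observations.

First, *the size of $T$ should be reduced before its overlap with $S$ is optimized*. Stage 3 optimizes the overlap first, which creates the boundary $j+l=n$ that stage 4 must then cross. With the overlap held fixed, deleting one element of $T\setminus S$ changes the left side of (2) by $f(j+1)-f^{\rm mc}(l)$, where $j=|S|$ and $l=|T|$. By hypothesis, this is non-negative whenever $l>j$. This single step replaces the three cases, covers $S=\emptyset$ as well, and does not use concavity.

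Second, *once $|T|\le|S|$, the loss $\Delta(S,T)$ is non-negative*. It can therefore serve as the value of a private resource that exactly compensates each agent for switching. Any maximizer of (3) then gives a worst-case game, so there is no need for duality or for optimizing a multiplier.

## IV. Weighted maximum coverage problems

Coverage problems have $w(j)=1$ for all $j\in[n]$. Here Lemma 1 also handles mechanisms that are not monotone, and yields [2, Thm. 3].

**Theorem 2 (PoA for coverage).** *Let $n\ge2$, $w\equiv1$ on $[n]$, $f\ge0$ and $f(1)=1$. Then $\mathrm{PoA}(f,w,n)=1/W^\star$, where*

$$W^\star=1+\max_{j\in[n-1]}\bigl\{(j+1)f(j+1)-1,\ \ jf(j)-f(j+1),\ \ jf(j+1)\bigr\}.\tag{4}$$

**Remark 3.** Under additional conditions on $f$, the guarantee is due to Gairing [5] and its tightness to Ramaswamy, Paccagnan and Marden [8].

## V. The case of supermodular welfare functions

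When $w$ is convex, the welfare benefits from agents gathering on one resource. Accordingly, we merge the private resources of our worst-case game into a common one, and obtain [2, Thm. 4].

**Theorem 3 (PoA for supermodular welfare).** *Let Assumption 1 hold, let $w$ be non-decreasing and convex on $\{0,\dots,n\}$, and let $f(j)\ge1$ for all $j\in[n]$. Then*

$$\mathrm{PoA}(f,w,n)=\frac{n}{M\,w(n)},\qquad\text{where } M=\max_{j\in[n]}\frac{jf(j)}{w(j)}.$$

*The mechanism $f^{\rm es}$ attains $n/w(n)$, and no mechanism attains more.*

**Remark 4.** The optimality of $f^{\rm es}$ was studied earlier in [9], [10]. Singh and Brown [11] extend the value $n/w(n)$ to agents that observe only some of the others.

## VI. Conclusions and Remarks

The three closed formulas of [2] follow from the equilibrium conditions and a ring of $n$ resources, supplemented by private resources or by a common one. The linear program of [1] remains the tool for arbitrary pairs $(f,w)$, but these formulas do not depend on it.

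Inequality (5) below holds for every allocation $a$. Taking expectations therefore extends Theorems 1 and 2 to coarse correlated equilibria, as is already known from [6].

## Appendix

### Proof of Lemma 1

*Guarantee.* Let $a,b$ be allocations of any instance, and let $S_r,T_r\subseteq[n]$ be the sets of users of $r$ in $a$ and in $b$. If agent $i$ alone switches from $a_i$ to $b_i$, it loses $v_rf(|S_r|)$ on each $r\in a_i\setminus b_i$ and gains $v_rf(|S_r|+1)$ on each $r\in b_i\setminus a_i$. Summing over $i$ and applying (2),

$$W(b)+\sum_i\bigl[U_i(a)-U_i(b_i,a_{-i})\bigr]=\sum_rv_r\bigl[w(|T_r|)+\Delta(S_r,T_r)\bigr]\le\mu\,W(a).\tag{5}$$

If $a$ is an equilibrium, every term of the sum over $i$ is non-negative, so $W(b)\le\mu W(a)$.

*Tightness.* Let $(S,T)$ be the pair given in the hypothesis, viewed as subsets of $\mathbb Z_n$, and put $\Delta=\Delta(S,T)\ge0$. Take as resources the *ring* $\mathbb Z_n$, each element having value $1$, and private resources $p_1,\dots,p_n$ of value $\Delta$. Give agent $i\in[n]$ the two choices

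$$a_i=i+S,\qquad b_i=(i+T)\cup\{p_i\}.$$

Every ring resource has $|S|$ users in $a$ and $|T|$ users in $b$. By (1), an agent that alone leaves $a$ loses $\Delta$ on the ring, and it gains $\Delta f(1)=\Delta$ on its private resource. So $a$ is an equilibrium. Moreover,

$$W(a)=n\,w(|S|)>0,\qquad W(b)=n\,\bigl[w(|T|)+\Delta\bigr]=\mu\,W(a).\qquad∎$$

### Proof of Theorem 1

i) Let a single agent choose between a resource of value $0$ and one of value $1$. Since $f(1)\le0$, the first choice is an equilibrium. Its welfare is $0$, while the optimum is $w(1)>0$.

ii) We verify the hypothesis of Lemma 1 with $\mu=W^\star$. Write $j=|S|$ and $l=|T|$. For fixed $S$, neither of the following steps decreases the left side of (2).

- *If $l>j$, delete from $T$ an element of $T\setminus S$.* Then $\Delta$ rises by $f(j+1)$, while $w(|T|)$ falls by $f^{\rm mc}(l)\le f(l)\le f(j+1)$.
- *If $l=0<j$, insert into $T$ an element of $S$.* Then $w(|T|)$ rises by $1$, while $\Delta$ falls by $f(j)\le f(1)=1$.

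If $S=\emptyset$, repeating the first step leads to $T=\emptyset$, where (2) reads $0\le0$. Otherwise the steps lead to $1\le l\le j$, so it suffices to check (2) in this range. Since $|S\setminus T|=j-l+|T\setminus S|$,

$$\Delta(S,T)=(j-l)\,f(j)+|T\setminus S|\,\bigl[f(j)-f(j+1)\bigr].\tag{6}$$

As $f$ is non-negative and non-increasing, (6) is non-negative and is non-decreasing in $|T\setminus S|$. For given $j$ and $l$, it is thus largest when $S$ and $T$ overlap least, say $S=\{1,\dots,j\}$ and $T=\{n-l+1,\dots,n\}$. For this pair,

$$|S\setminus T|=\min(j,n-l),\qquad|T\setminus S|=\min(l,n-j),$$

so the left side of (2) is the numerator in (3), which is therefore positive. Hence (2) holds with $\mu=W^\star>0$, and a maximizer of (3) gives equality with $S\neq\emptyset$ and $\Delta\ge0$. ∎

### Proof of Corollary 1

The hypotheses say that $f^{\rm mc}$ is non-negative and non-increasing, with $f^{\rm mc}(1)=1$. The value $f^{\rm es}(j)$ is the average of $f^{\rm mc}(1),\dots,f^{\rm mc}(j)$, so $f^{\rm es}$ is non-increasing and $f^{\rm es}\ge f^{\rm mc}$. Theorem 1 thus applies to both mechanisms, and the first formula is (3) with $f=f^{\rm es}$.

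Now let $f=f^{\rm mc}$. By (6), the numerator in (3) equals

$$w(l)+(j-l)f(j)+\min(l,n-j)\,[f(j)-f(j+1)].$$

Passing from $l$ to $l+1\le j$ raises it by at least $f(l+1)-f(j)\ge0$. The maximum is therefore attained at $l=j$, which gives the second formula. ∎

### Proof of Theorem 2

We apply Lemma 1 with $\mu=W^\star$ from (4), noting that $W^\star\ge1+f(2)\ge1$. If $S=\emptyset$, the left side of (2) is $w(|T|)-|T|\le0$.

Let $j=|S|\ge1$. Deleting an element of $T$ does not decrease $\Delta$, because $f\ge0$, and does not change $w(|T|)$ as long as $T$ stays non-empty. So we may assume $|T|\le1$. The left side of (2) is then

- $jf(j)$, if $T=\emptyset$;
- $1+jf(j)-f(j+1)$, if $T$ is a singleton outside $S$, which requires $j<n$;
- $1+(j-1)f(j)$, if $T$ is a singleton inside $S$.

For $j=1$ the first and third values equal $1\le W^\star$. After a shift of index, the remaining values are exactly those maximized in (4). So (2) holds, with equality for some pair with $S\ne\emptyset$. That pair has $\Delta=W^\star-w(|T|)\ge0$. ∎

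### Proof of Theorem 3

Convexity and $w(0)=0$ give $1\le w(l)/l\le w(n)/n$ for $l\in[n]$. Let $a$ be an equilibrium and $b$ any allocation. Using in turn this bound, $f\ge1$, the equilibrium conditions and the definition of $M$,

$$\frac{n}{w(n)}\,W(b)\le\sum_rv_r|b|_r\le\sum_iU_i(b_i,a_{-i})\le\sum_iU_i(a)=\sum_rv_r|a|_r\,f(|a|_r)\le M\,W(a).$$

For tightness, let $j$ attain $M$. Take the ring $\mathbb Z_n$ of unit resources and one further resource $p$ of value $jf(j)$. Give agent $i\in[n]$ the choices $a_i=i+\{1,\dots,j\}$ and $b_i=\{p\}$. Against $a_{-i}$ both choices earn $jf(j)$, so $a$ is an equilibrium, and

$$\frac{W(a)}{W(b)}=\frac{n\,w(j)}{jf(j)\,w(n)}=\frac{n}{M\,w(n)}.$$

The mechanism $f^{\rm es}$ satisfies $f^{\rm es}\ge1$ and has $M=1$, so it attains $n/w(n)$. Finally, consider the same game with $j=1$ and all values equal to $1$. Under any mechanism $f$, both choices earn $f(1)$ against $a_{-i}$. So $a$ is an equilibrium, and $\mathrm{PoA}(f,w,n)\le n/w(n)$. ∎

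## References

[1] D. Paccagnan, R. Chandan, and J. R. Marden, "Utility design for distributed resource allocation – Part I: Characterizing and optimizing the exact price of anarchy," arXiv:1807.01333.

[2] D. Paccagnan and J. R. Marden, "Utility design for distributed resource allocation – Part II: Applications to submodular, covering, and supermodular problems," arXiv:1807.01343.

[3] R. W. Rosenthal, "A class of games possessing pure-strategy Nash equilibria," *Int. J. Game Theory*, vol. 2, 1973.

[4] T. Roughgarden, "Intrinsic robustness of the price of anarchy," *J. ACM*, vol. 62, no. 5, 2015.

[5] M. Gairing, "Covering games: Approximation through non-cooperation," in *Proc. WINE*, 2009.

[6] R. Chandan, D. Paccagnan, and J. R. Marden, "When smoothness is not enough: Toward exact quantification and optimization of the price-of-anarchy," arXiv:1904.10915; extended version arXiv:1911.07823.

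[7] J. R. Marden and T. Roughgarden, "Generalized efficiency bounds in distributed resource allocation," *IEEE Trans. Autom. Control*, vol. 59, no. 3, 2014.

[8] V. Ramaswamy, D. Paccagnan, and J. R. Marden, "Multiagent maximum coverage problems: The trade-off between anarchy and stability," arXiv:1710.01409.

[9] M. Phillips and J. R. Marden, "Design tradeoffs in concave cost-sharing games," *IEEE Trans. Autom. Control*, vol. 63, no. 7, 2018.

[10] E. Jensen and J. R. Marden, "Optimal utility design in convex distributed welfare games," in *Proc. American Control Conference*, 2018.

[11] V. Singh and P. N. Brown, "Deriving the pure price of anarchy for networked resource allocation games," arXiv:2609.12077.
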